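\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{proofofclaim}{Proof of claim}
\newcommand*{\QEDclaim}{\hfill\ensuremath{\diamondsuit}}
\DeclareMathOperator{\eg}{eg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Tight bounds for face covers in graphs without a rooted $K_{2,t}$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a $3$-connected rooted graph with no rooted $K_{2,t}$ minor, embedded in a surface of Euler genus $g$ with face-width at least $3$. We prove that its roots can be covered by $O(t^2+g)$ faces. This is optimal on every fixed surface, including the sphere, and the face-width condition cannot be weakened. Fiorini, Kober, Seweryn, Shantanam and Yuditsky had obtained $O(t^4)$ in the plane, and $O(gt^4)$ for face-width exponential in $g$. We also determine the role of the genus. For fixed $t\ge5$, the optimal bound is $\Theta(\sqrt g)$. For face-width $w\ge4$ the genus disappears: $O(t^{2+O(1/w)})$ faces suffice, and $O(t^2)$ faces suffice if moreover $w\ge\log_2 g$ or $w\ge\log_2t$.
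\end{abstract}

\section{Introduction}

A \emph{rooted graph} is a pair $(G,R)$, where $G$ is a graph and $R\subseteq V(G)$ is its set of \emph{roots}. If $G$ is embedded in a surface, a \emph{face cover} is a set of faces whose boundaries together contain $R$. A \emph{rooted $K_{2,t}$-model} $(X_1,X_2;Y_1,\dots,Y_t)$ consists of disjoint connected vertex sets such that every $Y_j$ contains a root and is adjacent to both $X_1$ and $X_2$. When such a model exists, $(G,R)$ has a \emph{rooted $K_{2,t}$ minor}.

How many faces are needed if $G$ is $3$-connected and there is no such minor? For plane graphs, B\"ohme and Mohar~\cite{BM02} gave a bound depending only on $t$. Fiorini, Kober, Seweryn, Shantanam and Yuditsky~\cite{FKSSY} lowered it to $O(t^4)$, and constructed \emph{windmills} that need $\Omega(t^2)$ faces. For Euler genus $g\ge1$ they proved the bound $O(gt^4)$ when the face-width is at least some exponential function of $g$, confirming a claim from~\cite{BKMM08}. They left open whether either bound is optimal. Our main result improves both.

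\begin{theorem}\label{thm:main}
Let $(G,R)$ be a $3$-connected rooted graph with no rooted $K_{2,t}$ minor, embedded in a surface of Euler genus $g\ge0$ with face-width at least $3$. Then $(G,R)$ has a face cover of size $O(t^2+g)$.
\end{theorem}

All implicit constants in this paper are absolute. Embeddings in the sphere have infinite face-width, so the answer for plane graphs is $\Theta(t^2)$. The same is true on every fixed surface and for every lower bound $w\ge3$ on the face-width, as one sees by gluing a fine triangulation with no new roots to a triangular face of a windmill. Face-width $2$ allows no bound at all, by the toroidal \emph{bagels} of~\cite{FKSSY}.

One might hope to remove $g$ from Theorem~\ref{thm:main}. Our second result shows that this is impossible, and gives the correct order in $g$ for each fixed $t\ge5$. Let $f(g,t)$ be the largest size of a minimum face cover under the hypotheses of Theorem~\ref{thm:main}, over all surfaces of Euler genus at most $g$.

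\begin{theorem}\label{thm:sqrt}
For $t\ge5$, we have $f(g,t)=\Omega(t^2+\sqrt g)$ and $f(g,t)=O(t^2+t^{5/2}\sqrt g)$.
\end{theorem}

Our third result shows that the dependence on the genus is special to face-width $3$.

\begin{theorem}\label{thm:wide}
There is a constant $c$ with the following property. Let $(G,R)$ be a $3$-connected rooted graph with no rooted $K_{2,t}$ minor, embedded in a surface of Euler genus $g\ge1$ with face-width $w\ge4$. Then $(G,R)$ has a face cover of size $O(t^{2+c/w})$. If $w\ge\log_2\min\{g,t\}$, then it has one of size $O(t^2)$.
\end{theorem}

In particular, in the setting of~\cite{FKSSY} the optimal bound is $\Theta(t^2)$, independently of $g$, and logarithmic face-width can replace exponential face-width. We do not know whether face-width $4$ already gives $O(t^2)$, and we do not determine $f(g,t)$ when $t$ and $g/t^2$ both grow.

Face covers control the genus of apex graphs, as explained in~\cite{FKSSY}. By that argument, Theorem~\ref{thm:main} implies that a $K_{3,t}$-minor-free graph $H$ has Euler genus $O(t^2)$ whenever $H-v$ is planar and $3$-connected for some vertex $v$. Face covers are also used by Aprile \emph{et al.}~\cite{AFJKSWY} to solve certain integer programs with bounded subdeterminants.

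The heart of our proof involves no embedding. We attach a potential to each graph with three terminals, and show that it is superadditive over parts cut off by three vertices. As in~\cite{FKSSY}, models are extracted from the chains and antichains of a poset. In place of three posets coming from a Schnyder embedding, we use one poset coming from a non-separating ear decomposition in the sense of Mondshein~\cite{Mon71} and Cheriyan and Maheshwari~\cite{CM88}; see also~\cite{Sch}. Bose \emph{et al.}~\cite{BDHLMW} use a similar poset for plane triangulations. We then contract edges on the faces around the roots, and show that the $3$-cuts which stop this process force a large potential.

Section~\ref{sec:background} collects terminology and standard tools, and Section~\ref{sec:wheels} develops the potential. Theorems~\ref{thm:main} and~\ref{thm:sqrt} are proved in Section~\ref{sec:polyhedral}, and Theorem~\ref{thm:wide} in Section~\ref{sec:wide}.

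\section{Background}\label{sec:background}

\subsection{Graph terminology}

Graphs are finite and simple. Undefined notation, such as $A$--$B$ paths and the subpaths $Px$, $xP$ and $xPy$ of a path $P$, is as in~\cite{Diestel}. We often identify a subgraph with its vertex set. For a vertex set $X$, we write $N(X)$ for its set of neighbors outside $X$, and $N[X]:=X\cup N(X)$. Two sets \emph{touch} if they intersect or are adjacent. A vertex $r\notin U$ is \emph{$3$-linked} to $U$ if there are three $r$--$U$ paths that pairwise share only $r$.

A \emph{wheel} $(r,C)$ consists of a vertex $r$ of degree at least $3$, its \emph{center}, and a cycle $C$ in $G-r$ containing all of $N(r)$, its \emph{rim}. The neighbors of $r$ divide $C$ into edge-disjoint paths, called \emph{sectors}.

By Tur\'an's theorem, a graph with $n$ vertices and $m$ edges has an independent set of size at least $n^2/(n+2m)$. We also use the following two results.

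\begin{theorem}[Perfect~\cite{Per68}]\label{thm:perfect}
Suppose that a graph has $k$ disjoint $A$--$B$ paths, and let $\mathcal P$ be any family of at most $k$ disjoint $A$--$B$ paths. Then there are $k$ disjoint $A$--$B$ paths whose ends in $B$ include those of $\mathcal P$.
\end{theorem}

\begin{theorem}[Bankevich and Karpov~\cite{BK}]\label{thm:leaves}
A connected graph with at least two vertices, of which $s$ have degree different from $2$, has a spanning tree with at least $(s-2)/4+2$ leaves.
\end{theorem}

\subsection{Graphs on surfaces}

The \emph{face-width} of an embedded graph is the least number of points in which a non-contractible closed curve meets it. We write $\eg(H)$ for the Euler genus of a graph $H$. An embedding is \emph{polyhedral} if all faces are disks bounded by cycles, and any two of these cycles meet in at most a vertex or an edge. We identify the faces of such an embedding with their boundary cycles.

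\begin{proposition}[see {\cite[Section 5.5]{MT01}}]\label{prop:poly}
An embedding of $G$ is polyhedral if and only if $G$ is $3$-connected and the face-width is at least $3$. In this case every face $F$ is an induced cycle and $G-F$ is connected. Moreover, the faces at a vertex $v$ form a wheel $(v,C_v)$ whose sectors are these faces with $v$ removed.
\end{proposition}

By Euler's formula, a graph with $n$ vertices and Euler genus at most $g$ has at most $3(n+g)$ edges, and at most $2(n+g)$ edges if it is bipartite.

\begin{lemma}\label{lem:euler}
Let $B$ be a bipartite graph with sides $U$ and $V$ and with $\eg(B)\le g$. Let $k\ge2$.
\begin{enumerate}[(i)]
\item If all vertices of $V$ have degree at least $2$, and those of degree $2$ have distinct neighborhoods, then $|V|\le5(|U|+g)$.
\item At most $12(|U|+g)/k$ vertices of $V$ have degree more than $k$.
\item At most $6k(|U|+g)$ pairs of vertices of $U$ have a common neighbor of degree at most $k$.
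\end{enumerate}
\end{lemma}

\begin{proof}
In (i), suppressing the vertices of degree $2$ in $V$ shows that there are at most $3(|U|+g)$ of them. The number $b$ of the others satisfies $3b\le2(|U|+b+g)$. This gives (i), and hence $|E(B)|\le12(|U|+g)$ under the hypothesis of (i). For (ii) and (iii) we may delete vertices of $V$ of degree at most $2$ until this hypothesis holds, and both follow from the bound on $|E(B)|$.
\end{proof}

\begin{lemma}\label{lem:ball}
If all cycles of length at most $2\rho+1$ in an embedded graph are contractible, then every ball of radius $\rho$ induces a planar graph.
\end{lemma}

\begin{proof}
The fundamental cycles of a breadth-first search tree of the ball are contractible. Hence the induced subgraph lifts to the universal cover of the surface, which is a plane or a sphere.
\end{proof}

\section{Wheel systems}\label{sec:wheels}

The goal of this section is Theorem~\ref{thm:system}, which turns many nearly disjoint wheels into a large rooted $K_{2,t}$ minor.

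A \emph{piece} is a rooted graph $G$ with a set $S$ of three \emph{terminals}, such that some vertex is $3$-linked to $S$. For $s\in S$, let $\gamma_s(G)$ be the largest $k\ge0$ for which there is a rooted $K_{2,k}$-model with $s\in X_1$ and $S-s\subseteq X_2$. We say that such a model \emph{isolates} $s$. The \emph{potential} of the piece is
\[
\Phi(G):=\min\{\gamma_s(G)\,\gamma_{s'}(G): s,s'\in S,\ s\ne s'\}.
\]
If there is no rooted $K_{2,t}$ minor, then $\Phi(G)<t^2$.

\begin{definition}\label{def:system}
A \emph{wheel system} in a piece consists of a set $Z$ of vertices, called \emph{hubs}, and a family of wheels whose centers are roots outside $S\cup Z$. The \emph{core} of a wheel is its set of non-hub vertices. We require that the cores are pairwise disjoint, and that every wheel $(r,C)$ of the family satisfies the following.
\begin{enumerate}[(W1)]
\item The center $r$ is $3$-linked to $S$.
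\item Every component of $C-Z$ contains a neighbor of $r$. In particular, the core is connected.
\item The vertices of $C$ are partitioned into three subpaths $A_1,A_2,A_3$, called \emph{arcs}, each containing a neighbor of $r$. Each of $A_1,A_2$ contains at most one hub, and $A_3$ contains none.
\item Each arc has an \emph{escape path}, possibly trivial, from that arc to a root or a terminal. This path meets the wheel only in its first vertex, and avoids all other cores.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:system}
If a piece $G$ has a wheel system with $n$ wheels, then $n\le924\,\Phi(G)$.
\end{theorem}

\subsection{Superadditivity}

A \emph{pocket} of a piece $G$ is a set $D\subseteq V(G)-S$ with $|N(D)|=3$ that contains a vertex $3$-linked to $S$. We write $G_D$ for the piece induced by $N[D]$, with terminals $N(D)$.

\begin{lemma}\label{lem:sum}
If $D_1,\dots,D_m$ are pairwise non-touching pockets, then $\Phi(G)\ge\sum_j\Phi(G_{D_j})$.
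\end{lemma}

\begin{proof}
Write $S=\{s_1,s_2,s_3\}$. By symmetry, it is enough to bound $\gamma_{s_3}(G)\min\{\gamma_{s_1}(G),\gamma_{s_2}(G)\}$ from below.

Form $H$ by deleting each $D_j$ and turning $T_j:=N(D_j)$ into a triangle. We regard $T_1,\dots,T_m$ as distinct even if some coincide as sets. Each $T_j$ is joined to $S$ by three disjoint paths in $H$. A \emph{coloring} is a pair of disjoint connected sets in $H$, not necessarily covering $H$. It \emph{splits} a triple $T$ \emph{at} $x$ if one set contains $x$ and the other contains $T-x$.

A coloring extends to a rooted $K_{2,k}$-model in $G$, where each $T_j$ split at some $x$ contributes $\gamma_x(G_{D_j})$ to $k$. Indeed, for a split triangle we insert an optimal model of $G_{D_j}$. In any other $T_j$ at most one color appears more than once, and we give that color to a component of $G[D_j]$ adjacent to all of $T_j$.

Suppose that a nonempty connected set $A\subseteq V(H)-S$ has at most two neighbors. Then $A$ meets no $T_j$, because of the three disjoint paths. Delete $A$, and join its neighbors if there are two. The disjoint paths survive, and colorings of the new graph extend to the old one. So we may assume that every nonempty subset of $V(H)-S$ has at least three neighbors.

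Call a connected set \emph{wide over $U$} if it is disjoint from $U$ and has at least two neighbors in $U$. A minimal such set is an induced path, possibly trivial, whose ends are adjacent to distinct vertices $p,q\in U$, respectively. We need the following form of the ear decompositions of~\cite{Mon71,CM88}.

\begin{claim}
There is a partition $E_0=\{s_1,s_2\},E_1,\dots,E_\ell=\{s_3\}$ of $V(H)$ such that, for $0<i<\ell$, the set $E_i$ is a minimal wide set over $E_0\cup\dots\cup E_{i-1}$ and has a neighbor in a later part.
\end{claim}

\begin{proofofclaim}
Let $U$ be the union of the parts chosen so far. We maintain that $X:=V(H)-U$ is connected and contains $s_3$, which holds initially. Suppose that $X\ne\{s_3\}$. Choose a wide set $E\subseteq X-s_3$ that is minimal subject to $X-E$ being connected; any component of $X-s_3$ is a candidate.

Call $c\in E$ \emph{exposed} if it has a neighbor in $X-E$. Then no component of $E-c$ is wide, by minimality, so $c$ lies in every wide subset of $E$. Let $P\subseteq E$ be a minimal wide set, with $p,q$ as above. Let $c_1,\dots,c_k$ be the exposed vertices, in their order on $P$ starting from the end adjacent to $p$.

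Suppose that $E-\{c_1,\dots,c_k\}$ has a component $K$. It has at least three neighbors, and at most one of them is in $U$. If it has neighbors $c_i,c_j$ with $j>i+1$, then $Pc_i\cup K\cup c_jP$ is wide and avoids $c_{i+1}$. So its neighbors are some $c_i$, $c_{i+1}$ and $d\in U$. If $d\ne p$, then $Pc_i\cup K$ is wide and avoids $c_{i+1}$. Otherwise $K\cup c_{i+1}P$ is wide and avoids $c_i$. Each case is impossible. Hence $E=P$, and we take it as the next part. \QEDclaim
\end{proofofclaim}

Consider the last part meeting $T_j$. It contains only one vertex $x$ of $T_j$. Otherwise it contains exactly two, and these have a common earlier neighbor, which makes a proper subpath wide. As $x$ has two earlier neighbors, this part is $\{x\}$. Call $x$ the \emph{top} of $T_j$, and $T_j-x$ its \emph{base}.

Order the parts by the reflexive and transitive closure of the relation ``$E_i\preceq E_k$ if $i<k$ and they are adjacent''. Put $T_i\prec T_j$ if the part of the top of $T_i$ is $\preceq$ the part of some base vertex of $T_j$. This is a strict partial order.

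\begin{claim}\label{cl:anti}
For every nonempty antichain, some coloring splits $S$ at $s_3$ and splits each triangle of the antichain at its top.
\end{claim}

\begin{proofofclaim}
Let $U$ be the union of $E_0$ and all parts that are $\preceq$ a part meeting a base of the antichain. It contains neither $s_3$ nor a top of the antichain. Each part in $U-E_0$ has two earlier neighbors, all in $U$, and the first such part joins $s_1$ to $s_2$. If there is no such part, then $s_1s_2$ is a base. So $U$ is connected. Each part outside $U$, except $\{s_3\}$, has a later neighbor, which is also outside $U$. So $V(H)-U$ is connected too. \QEDclaim
\end{proofofclaim}

\begin{claim}\label{cl:chain}
For every nonempty chain and each $i\in\{1,2\}$, some coloring splits $S$ at $s_i$ and splits each triangle of the chain at a base vertex.
\end{claim}

\begin{proofofclaim}
For a top $x$, let $V_x$ be the union of the parts before $\{x\}$. By induction on the parts, after deleting any one vertex from $H[V_x]$, every remaining vertex can still reach $E_0$. So any two vertices of $V_x$ have disjoint paths to $E_0$ in $H[V_x]$.

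We go along the chain. At a triangle with top $x$, we maintain a coloring inside $V_x$ which gives $s_1,s_2$ different colors, gives the two base vertices different colors, and splits all previous triangles as required. For the first triangle, take two disjoint paths from its base to $E_0$.

To continue, first extend the coloring to all of $V_x$. Let $T'$ be the next triangle, with top $x'$. In $H[V_{x'}]$ there are two disjoint paths from the base of $T'$ to $V_x\cup\{x\}$. By the definition of $\prec$, there is also one such path that meets $V_x\cup\{x\}$ only in $x$. By Theorem~\ref{thm:perfect}, we may assume that one of the two disjoint paths ends in $x$. Give the other path the color of its end in $V_x$, and give the path ending in $x$ the opposite color. Both colors stay connected, because $x$ has neighbors of both colors.

Finally, the last top has a path to $s_3$ through later parts, and we may give this path either color. \QEDclaim
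\end{proofofclaim}

Let $a_j$ be the value of $\gamma_x(G_{D_j})$ at the top $x$ of $T_j$, and let $b_j$ be the smaller of the values at the base vertices. Then $a_jb_j\ge\Phi(G_{D_j})$. Let $h_j$ be the largest $b$-weight of a chain ending in $T_j$. By Claim~\ref{cl:chain}, the intervals $(h_j-b_j,h_j]$ lie between $0$ and $\min\{\gamma_{s_1}(G),\gamma_{s_2}(G)\}$. The intervals containing a given point correspond to an antichain, whose $a$-weight is at most $\gamma_{s_3}(G)$ by Claim~\ref{cl:anti}. Integrating gives
\[
\sum_j a_jb_j\le\gamma_{s_3}(G)\min\{\gamma_{s_1}(G),\gamma_{s_2}(G)\}.\qedhere
\]
\end{proof}

\subsection{Finding a rung}

A \emph{rung} between two disjoint sets is a connected set that contains a root, and is disjoint from and adjacent to both. We show that a wheel yields a rung between two suitably rerouted paths.

Let $x_1,x_2$ be vertices and let $U$ be a vertex set. A \emph{theta} for $(x_1,x_2,U)$ consists of paths $L_i$ from $x_i$ to some $y_i$, for $i=1,2$, and two rungs $Y_1,Y_2$ between $\{y_1\}$ and $\{y_2\}$. We require that $L_1,L_2,Y_1,Y_2,U$ are pairwise disjoint, and that some vertex of $Y_1\cup Y_2$ is $3$-linked to $U\cup\{x_1,x_2\}$.

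\begin{lemma}\label{lem:theta}
If there is a theta for $(x_1,x_2,U)$, then there is one in which $Y_1$ is adjacent to $U$.
\end{lemma}

\begin{proof}
Choose a theta with $|L_1|+|L_2|$ minimum. Some $(Y_1\cup Y_2)$--$(U\cup L_1\cup L_2)$ path avoids $y_1$ and $y_2$. We may assume that it starts in $Y_1$, and we add its interior to $Y_1$. If it ends at a vertex $y$ of $L_1$, say, then moving $yL_1-y$ into $Y_2$ gives a theta with shorter paths. So it ends in $U$.
\end{proof}

\begin{lemma}\label{lem:rung}
Let $A$ and $B$ be $2$-element vertex sets, not necessarily disjoint, joined by two disjoint paths in a rooted graph $H$. Let $(r,C)$ be a wheel whose center is a root and is $3$-linked to $A\cup B$. Suppose that for every sector $\alpha$, there is a path in $H-\alpha-r$ from $C-\alpha$ to a root or to $A\cup B$. Then $H$ has two disjoint $A$--$B$ paths with a rung between them.
\end{lemma}

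\begin{proof}
Suppose not. A \emph{linkage} is a pair $P,P'$ of disjoint $A$--$B$ paths in $H-r$. One exists by Menger's theorem: for any vertex $u\ne r$, an $A$--$B$ path avoiding $u$ can be diverted from $r$ through $C-u$. Call a linkage \emph{normal} if $P\cap C$ is a nonempty subpath of both $P$ and $C$, and either
\begin{enumerate}[(I)]
\item $P'$ avoids $C$, and some $C$--$P'$ path $T$ in $H-r$ avoids $P$; or
\item $P'\cap C$ is a nonempty subpath of both $P'$ and $C$. In this case put $T:=\emptyset$.
\end{enumerate}

We first find a normal linkage. Suppose that $P\cup P'$ has at most one vertex on $C$. There are three disjoint $C$--$(P\cup P')$ paths in $H-r$, and two of them end on the same path, say $P$. Reroute $P$ through these two and a subpath of $C$ whose interior avoids $P\cup P'$. So we may assume that $P\cup P'$ has at least two vertices on $C$.

If both paths meet $C$, keep their parts up to their first and from their last vertices on $C$. Joining these parts by two disjoint paths in $C$ gives (II). Otherwise, say only $P$ meets $C$, and let $x_1,x_2$ be its ends. By Theorem~\ref{thm:perfect}, there are three disjoint $C$--$(P'\cup\{x_1,x_2\})$ paths in $H-r$, two of which end in $x_1$ and $x_2$. Joining these two along $C$, avoiding the third, gives (I).

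Next, we observe that
\begin{equation}\label{eq:oneside}
\text{in every normal linkage, one of the two paths contains }N(r).
\end{equation}
Otherwise, in case (I), the set $(\{r\}\cup C\cup T)-(P\cup P')$ is a rung. In case (II), either $\{r\}$ is a rung, or $r$ has a neighbor in a component of $C-(P\cup P')$ and forms a rung together with it.

Fix a normal linkage with $N(r)\subseteq P$, and let $a$ and $c$ be the first and last neighbors of $r$ on $P$. The interior $M$ of $aPc$ contains a neighbor of $r$, and $\alpha:=C-M$ is a sector. Let $L$ be the component of $H-\alpha-r$ containing $M$, and let $F:=(P\cup P'\cup T)-C$.

If $L$ avoids $F$, then it avoids $A\cup B$, so it contains a root. Then $Pa$, $cP$, $\{r\}$ and $L$ form a theta with $U=P'$. Apply Lemma~\ref{lem:theta} and reroute $P$ through $Y_2$. Now $Y_1$ is a rung, a contradiction.

Hence $L$ contains a path $Q$ from some $d\in M$ to some $e\in F$, with no inner vertex in $C\cup F$. In each case we obtain a normal linkage violating~\eqref{eq:oneside}.
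\begin{itemize}
\item If $e\in P$, we may assume by symmetry that $e$ comes before $P\cap C$. Replace $P$ by $PeQdP$, which contains $c$ but not $a$.
\item If (I) holds and $e\in P'\cup T$, reroute $P$ around the other side of $C$, so that it avoids $M$. Then $Q\cup T$ contains the new path to $P'$.
\item If (II) holds and $e\in P'$, we may assume that $e$ comes before $P'\cap C$. Take $P'eQdP$ as one path. The other follows $P$ until it reaches $C$, follows $C$ away from $P\cap C$ to the last vertex of $P'\cap C$, and then follows $P'$. The first path contains $c$ but not $a$.\qedhere
\end{itemize}
\end{proof}

\subsection{Tight sets}

Fix a piece $G$ with a wheel system; from now on, wheels and centers are those of the system. No sector $\alpha$ meets all three arcs, since the middle one would lie in the interior of $\alpha$ and so have no neighbor of the center. Thus
\begin{equation}\label{eq:escape}
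\text{every sector is disjoint from some arc and from the escape path of that arc.}
\end{equation}
Note also that every hub on a rim is adjacent to the core of that wheel.

A pocket $D$ is \emph{tight} if $D$ contains a center and $N(D)$ does not. It is \emph{rich} if moreover $\Phi(G_D)\ge1$. We call $N(D)$ its \emph{boundary}.

\begin{lemma}\label{lem:uncross}
Let $D$ and $D'$ be tight.
\begin{enumerate}[(i)]
\item If they share a center, then $D\cap D'$ and $D\cup D'$ are tight. Their boundaries are $(N(D)\cap N[D'])\cup(N(D')\cap N[D])$ and $(N(D)-D')\cup(N(D')-D)$, respectively.
\item Otherwise $D-N[D']$ is tight, with boundary $(N(D)-D')\cup(N(D')\cap D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (ii), consider also the statement with $D$ and $D'$ exchanged. In each part, the two proposed boundaries contain the true ones, and their sizes sum to $6$. Each of the two new sets contains a center, so it has at least three neighbors by (W1). Hence equality holds.
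\end{proof}

\begin{lemma}\label{lem:rich}
A tight set $D$ is rich if $G_D$ contains the rim of a center in $D$. It is also rich if $N(D)$ contains both ends of an edge of an arc of any wheel.
\end{lemma}

\begin{proof}
Let $(r,C)$ be a wheel with $r\in D$. If $C\subseteq G_D$, write $N(D)=\{x,y,z\}$ in any order, and apply Lemma~\ref{lem:rung} in $G_D$ with $A=\{x,y\}$ and $B=\{x,z\}$. Its last hypothesis follows from~\eqref{eq:escape}, by stopping escape paths when they reach $N(D)$. We get $\gamma_x(G_D)\ge1$, which proves the first statement.

Now let $N(D)=\{u,v,w\}$, where $uv$ is an edge of an arc of a wheel $W$, and suppose that $C\not\subseteq G_D$. Then $C$ has a subpath $\beta$ with distinct ends in $N(D)$ and nonempty interior outside $N[D]$. One of $u,v$ is in the core of $W$, so if both are on $C$, then $W=(r,C)$. In particular the ends of $\beta$ are not $u$ and $v$, as otherwise $C=\beta+uv$ has only two vertices in $N[D]$. So we may assume that they are $u$ and $w$.

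Let $P$ be the other $u$--$w$ path in $C$. If $v\in P$, then $v$ follows $u$ and lies in the same arc. In either case, $P-N(D)$ is connected and contains a neighbor of $r$, so $P\subseteq G_D$. Let $a$ and $c$ be the first and last neighbors of $r$ on $P$, and let $M$ be the interior of $aPc$. By~\eqref{eq:escape}, some arc is contained in $M$. Its escape path $Q$ avoids $u$ and $w$. It also avoids $v$: either $W=(r,C)$ and $v$ is in the arc of $u$, or $u$ is a hub and $v$ is in another core. So $Q\subseteq D$, and $Q$ ends in a root.

If $v\notin M$, then $\{r\}$ and $M\cup Q$ are the rungs of a theta in $G_D$. If $v\notin P$, it is a theta for $(u,w,\{v\})$, with paths $uPa$ and $cPw$. If $v\in uPa$, it is a theta for $(v,w,\{u\})$, with paths $vPa$ and $cPw$. By Lemma~\ref{lem:theta}, we may assume that $Y_1$ is adjacent to the one-element set $U$. The models
\[
(U,\,L_1\cup Y_2\cup L_2;\,Y_1),\qquad (L_1,\,L_2\cup Y_1\cup U;\,Y_2),\qquad (L_2,\,L_1\cup Y_1\cup U;\,Y_2)
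\]
then isolate the three terminals. If $v\in M$, then $a=u$, and we use instead
\[
(\{u\},\,vPw;\,\{r\}),\qquad (cPw,\,\{u,v\};\,\{r\}),\qquad (\{v\},\,\{u,r\}\cup cPw;\,(M-v)\cup Q).\qedhere
\]
\end{proof}

Lemma~\ref{lem:sum} handles tight sets that lie side by side. The next lemma handles nested ones.

\begin{lemma}\label{lem:nested}
Let $D_0\supseteq\dots\supseteq D_{22}$ be rich sets such that each $D_{j-1}-N[D_j]$ contains a core. Then $\Phi(G_{D_0})\ge\Phi(G_{D_{22}})+1$.
\end{lemma}

\begin{proof}
Put $S_j:=N(D_j)$. Since $D_{22}$ is rich, it suffices to find a bijection $\sigma:S_{22}\to S_0$ such that $\gamma_{\sigma(s)}(G_{D_0})\ge\gamma_s(G_{D_{22}})$ for all $s$, with strict inequality for two values of $s$.

The $j$th \emph{layer} $H_j$ is the subgraph induced by $N[D_{j-1}]-D_j$. It contains the wheel of the given core, whose center we call $r_j$. Applying (W1) to a center in $D_{22}$ gives three disjoint $S_0$--$S_{22}$ paths $P_1,P_2,P_3$, the \emph{rails}. Each has one vertex in each $S_j$, and meets each layer in a subpath. A rail is \emph{short} in a layer if this subpath is a single vertex, and \emph{long} otherwise. Models in $G_{D_{22}}$ extend along the rails. So we are done if, after rerouting the rails within one layer, that layer has a rung between two rails which avoids the third. Assume that this is impossible.

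Let $K_j$ be the component of $H_j-(S_{j-1}\cap S_j)$ containing $r_j$, and let $K_j^+$ be its closed neighborhood in $H_j$. The set $K_j^+$ contains the wheel of $r_j$. It also contains the paths given by (W1) and (W4), stopped when they reach $S_{j-1}\cup S_j$. If $K_j^+$ missed a rail, then Lemma~\ref{lem:rung}, applied to the part of $H_j$ induced by $K_j^+$ and the other two rails, would contradict our assumption. So $K_j^+$ meets all three rails. Also $K_j$ meets a rail, as otherwise it is itself such a rung.

It follows that some long rail is \emph{central} in $H_j$, meaning that it is joined to each other rail by a path in $H_j$ avoiding the third. Indeed, take a rail meeting $K_j$, and shortest paths through $K_j$ from it to the other two. Either this rail is central, or one of the paths passes through the third rail, which is then central.

By the pigeonhole principle, we may assume that $P_2$ is long and central in eight layers $j_1<\dots<j_8$.

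\begin{claim}
The layers $j_3,\dots,j_7$ contain two disjoint connected sets $U,U'$ with a rung between them, such that each of $U,U'$ contains one vertex of $S_{j_3-1}-P_2$ and one of $S_{j_7}-P_2$.
\end{claim}

\begin{proofofclaim}
If $P_1$ and $P_3$ are both short in layer $j_4$, or both short in layer $j_6$, then $K_{j_4}$ or $K_{j_6}$ is a rung between them. Suppose otherwise.

Let $a_i$ and $b_i$ be the vertices of $P_i$ in $S_{j_4-1}$ and $S_{j_6}$. Let $H$ be the union of all layers from $j_4$ to $j_6$, with the edges $a_1a_2$, $a_2a_3$, $b_1b_2$, $b_2b_3$ added. Since $P_2$ is central in layers $j_3$ and $j_7$, these edges can be realized by contracting the rails and the joining paths in the remaining layers between $j_3$ and $j_7$. So it suffices to apply Lemma~\ref{lem:rung} in $H$, with $A=\{a_1,a_3\}$, $B=\{b_1,b_3\}$ and the wheel of $r:=r_{j_5}$. Note that $A\ne B$, and that each of $A,B$ has a vertex outside $H_{j_5}$.

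Suppose that a set $X$ of at most two vertices other than $r$ separates $r$ from $A\cup B$. By (W1), the component of $H-X$ containing $r$ contains $a_2$ or $b_2$, say $a_2$. Then $X=A$, so this component also contains $b_2$, and $X=B$. This is a contradiction, so $r$ is $3$-linked to $A\cup B$. The last hypothesis follows from~\eqref{eq:escape}, since an escape path that reaches $a_2$ or $b_2$ can be continued to a vertex of $A\cup B$ outside $H_{j_5}$. \QEDclaim
\end{proofofclaim}

Extend $U$ and $U'$ along $P_1$ and $P_3$ to $S_0$ and $S_{22}$. Let $\sigma$ match the two ends of $U$, of $U'$, and of $P_2$. For the end of $P_2$, the required inequality comes from the original rails.

Since $P_2$ is long in layers $j_2$ and $j_8$, the sets $U,U'$ and their rung avoid both the end of $P_2$ in $S_{22}$ and the part of $P_2$ in the layers up to $j_1$. Within layer $j_1$, this part of $P_2$ can be joined to either one of $U,U'$ while avoiding the other. Therefore a model in $G_{D_{22}}$ isolating the end of $U$, or the end of $U'$, extends to a model in $G_{D_0}$ isolating the matched terminal. The rung gives it one more branch set.
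\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Assume that $n\ge1$. When we contract an edge not joining two terminals, the new vertex is a root, a terminal or a hub if one of the ends was. Such a contraction does not increase $\Phi$. So we may assume that no such contraction leaves a piece with a system of $n$ wheels.

\begin{claim}\label{cl:blocked}
Let $(r,C)$ be a wheel whose core avoids $S$ and whose rim is not a triangle. Then some edge $uv$ of one of its arcs has both ends in the boundary of a tight set.
\end{claim}

\begin{proofofclaim}
We first choose an edge $uv$ of an arc whose contraction preserves (W2). If $C$ has at most one hub, any such edge will do. If $|A_3|\ge2$, take an edge of $A_3$. Otherwise $A_1$ and $A_2$ both contain hubs, and some component $K$ of $C-Z$ meets $A_1\cup A_2$. Choose $u\in K-A_3$ such that $K-u$ is empty or contains a neighbor of $r$, and take an edge at $u$ in its arc.

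One end of $uv$ is in the core of $(r,C)$, so it lies on no other rim and on no escape path of another wheel. Hence contracting $uv$ preserves all requirements of Definition~\ref{def:system} except possibly (W1), which must therefore fail. So some set $\{u,v,w\}$ separates a center from $S$ in $G$. The component $D$ of $G-\{u,v,w\}$ containing that center is a pocket with this boundary.

Suppose that $w$ is a center, with rim $C'$. Then $C'-\{u,v\}$ is connected, since $C'$ either contains the edge $uv$ or misses one of its ends. It contains a neighbor of $w$ in $D$, so it lies in $D$. But then $\{u,v\}$ separates $w$ from $S$, contrary to (W1). Thus $D$ is tight. \QEDclaim
\end{proofofclaim}

We now build a family $\mathcal L$ of rich sets, any two of which are nested or non-touching. We view it as a tree under inclusion. Start with $V(G)-S$, which is rich by Lemma~\ref{lem:rich}. While the core of some wheel $(r,C)$ avoids the boundaries of all members, we add a member whose boundary meets this core, and \emph{assign} the wheel to it.

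If $C$ is a triangle, we add $\{r\}$. Otherwise, take $uv$ and a tight set $D'$ from Claim~\ref{cl:blocked}. Let $D$ be the smallest member containing the core, and let $D_1,\dots,D_m$ be its children. The core avoids every $N[D_j]$, so $u,v\in N[D]-\bigcup_jD_j$. Modify $D'$ in three stages.
\begin{enumerate}
\item Replace $D'$ by $D\cap D'$ if these sets share a center, and by $D-N[D']$ otherwise.
\item Add to $D'$, one at a time, each $D_j$ with which it shares a center.
\item Remove from $D'$, one at a time, the sets $N[D_j]$ for the other $j$.
\end{enumerate}
By Lemma~\ref{lem:uncross}, the set $D'$ stays tight and keeps $u,v$ in its boundary. In the end it is contained in $D$, and it contains or does not touch each $D_j$. It is rich by Lemma~\ref{lem:rich}, and we add it.

When the process stops, every core meets a boundary, so $n\le3|\mathcal L|$. If $E_0\supsetneq\dots\supsetneq E_7$ are members, then the seven cores assigned to $E_1,\dots,E_7$ meet $N[E_0]-E_7$. At most six of them meet $N(E_0)\cup N(E_7)$, so one lies in $E_0-N[E_7]$. By Lemma~\ref{lem:nested}, the potential therefore drops by at least $1$ along any $7\cdot22=154$ steps down the tree.

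We prove by induction that the subtree at a member $D$ has at most $154(2\Phi(G_D)-1)$ nodes. Walk down from $D$ as long as there is exactly one child, for at most $154$ steps. If we complete $154$ steps, the bound follows from the drop in potential. Otherwise we visit at most $154$ nodes and stop at a node with $m\ne1$ children $D_1,\dots,D_m$. If $m=0$, the bound holds because $D$ is rich. If $m\ge2$, Lemma~\ref{lem:sum}, applied in $G_D$, bounds the number of nodes by
\[
154+154\sum_j\bigl(2\Phi(G_{D_j})-1\bigr)\le154\bigl(2\Phi(G_D)-1\bigr).
\]
Hence $n\le3\cdot308\,\Phi(G)$.
\end{proof}

\section{The polyhedral case}\label{sec:polyhedral}

In this section and the next, except in Proposition~\ref{prop:lines}, $(G,R)$ satisfies the hypotheses of Theorem~\ref{thm:main}, and $\tau$ is the minimum size of a face cover. A set of roots is \emph{face-independent} if no face contains two of them. By the rim of a vertex $v$ we mean the cycle $C_v$ of Proposition~\ref{prop:poly}.

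\subsection{The quadratic bound}

\begin{lemma}\label{lem:tame}
Let $I$ be face-independent, and let $Z$ be the set of vertices lying on the rims of at least two roots of $I$. Suppose that each of these rims has at most two vertices in $Z$, and that two such vertices in a common sector are adjacent. Then $|I|=O(t^2)$.
\end{lemma}

\begin{proof}
Assume that $|I|\ge2$, and take any three vertices outside $I$ as terminals. With hub set $Z$, the wheels $(r,C_r)$ for $r\in I$ have disjoint cores and satisfy (W1). They satisfy (W2) because faces are induced cycles.

Fix $r\in I$. An \emph{exit} is a vertex of $C_r$ that starts a path to another root of $I$ with no further vertex in the wheel. Every hub on $C_r$ is an exit. There are at least three exits, since $G$ is $3$-connected. No sector contains all exits, since deleting a face leaves $G$ connected. Choose two exits $e_1,e_2$, including all hubs on $C_r$. They lie in at most one common sector, so we can choose a third exit $e_3$ such that no sector contains all three.

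If two vertices separated $\{e_1,e_2,e_3\}$ from $N(r)$ in $C_r$, then the three exits would lie in one sector. So $C_r$ has three disjoint paths between these sets. Extending them to a partition with $e_i\in A_i$ gives (W3).

Follow the path from each $e_i$ until it first meets another core, and continue inside that core to its center. In this way each root names at most three others. By Tur\'an's theorem, at least $|I|/7$ roots can be chosen so that none names another. Their wheels satisfy (W4), and so $|I|/7\le924t^2$ by Theorem~\ref{thm:system}.
\end{proof}

For a face-independent set $I$, let $B(I)$ be the bipartite graph joining each $r\in I$ to all vertices of $C_r$. Drawing its edges inside faces of $G$ embeds it in the same surface.

\begin{lemma}\label{lem:sparse}
If $I$ is face-independent and $\eg(B(I))\le|I|/20$, then $|I|=O(t^2)$.
\end{lemma}

\begin{proof}
Let $n:=|I|$. Call a vertex \emph{heavy} if it lies on more than $252$ of the rims. By Lemma~\ref{lem:euler}(ii), there are at most $n/20$ heavy vertices. Discard each root whose rim has at least three heavy vertices, or has exactly two, which are non-adjacent and in a common sector. Two non-adjacent vertices share at most one face. So Lemma~\ref{lem:euler}(i), with the heavy vertices as $U$, shows that at most $5(n/20+n/20)=n/2$ roots are discarded.

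By Lemma~\ref{lem:euler}(iii), only $O(n)$ pairs of rims share a vertex that is not heavy. Tur\'an's theorem gives $\Omega(n)$ remaining roots whose rims share only heavy vertices, and Lemma~\ref{lem:tame} applies to them.
\end{proof}

It remains to pass from face covers to face-independent sets, in the spirit of Bienstock and Dean~\cite{BD92}. Let $R_0\subseteq R$ be maximal such that no face contains three of its vertices. Let $J$ be the graph on $R_0$ in which two vertices are adjacent if they share a face. Drawing each edge in such a face embeds $J$ in the surface. Every root outside $R_0$ lies on a face containing two vertices of $R_0$, and two vertices share at most two faces. Therefore
\begin{equation}\label{eq:tau}
\tau\le|R_0|+2|E(J)|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $|E(J)|\le3(|R_0|+g)$, so $\tau\le7|R_0|+6g$. If $|R_0|\le160g$, we are done. Otherwise $J$ has average degree less than $7$, and hence an independent set $I$ with $|I|\ge|R_0|/8\ge20g$. Lemma~\ref{lem:sparse} gives $|R_0|=O(t^2)$.
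\end{proof}

\subsection{The dependence on the genus}

The following lemma limits the number of rims through one vertex.

\begin{lemma}\label{lem:star}
For every vertex $v$, the roots on $C_v$ can be covered by $105t$ faces. Consequently, $v$ lies on the rims of at most $105t$ roots of any face-independent set.
\end{lemma}

\begin{proof}
Divide the sectors of $C_v$ that contain a root into three classes of pairwise disjoint paths. Let $F_1,\dots,F_k$ be one class, in cyclic order, with indices modulo $k$. We cover its roots by $35t$ faces, and may assume that $k\ge5$.

Define a graph $\Gamma$ on the indices, joining $i$ and $j$ if $G-v$ has an $F_i$--$F_j$ path avoiding all other $F_l$. It contains the cycle $1,\dots,k$. A spanning tree of $\Gamma$ with $t$ leaves would give a rooted $K_{2,t}$-model with $X_1=\{v\}$. So by Theorem~\ref{thm:leaves}, fewer than $4t$ indices have degree more than $2$.

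For an index $j$ of degree $2$, let $M_j$ be the component of $G-v-\bigcup_{i\ne j}F_i$ containing $F_j$. Then $N(M_j)\subseteq F_{j-1}\cup F_{j+1}\cup\{v\}$. A \emph{passage} at $j$ is an $F_{j-1}$--$F_{j+1}$ path with interior in $M_j$. Call $j$ \emph{free} if some passage avoids a subpath $Y_j$ of $F_j$ that contains a root and an end of $F_j$. Otherwise call $j$ \emph{rigid}.

There are fewer than $3t$ free indices. Otherwise, choose $t$ of them, no two consecutive; their sets $M_j$ are disjoint. Join the unchosen $F_i$ cyclically into a connected set $X_2$, using the passages and subpaths of $C_v$. Extend each $Y_j$ along $C_v$, away from $F_j$, until it is adjacent to $X_2$. With $X_1=\{v\}$, this is a rooted $K_{2,t}$-model.

We claim that if $j$ is rigid, then every passage at $j$ contains every root $r\in F_j$. Let $F^-$ and $F^+$ be the parts of $F_j$ before and after $r$. A passage avoiding $r$ must meet both. Since faces are induced, some component $K$ of $M_j-F_j$ is then adjacent to both. Since $G-v-F_j$ is connected, $K$ has a neighbor in $F_{j-1}$ or $F_{j+1}$, say the latter. Following $C_v$ from $F_{j-1}$ into $F^-$ and then crossing $K$ gives a passage avoiding $F^+\cup\{r\}$. This contradicts rigidity.

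Consider a maximal run of consecutive rigid indices, an index $j$ in it, and a root $r\in F_j$. Follow $C_v$ from $F_{j-1}$ to $F_{j+1}$, replacing $r$ by a detour in $C_r-v$. This walk contains an $F_{j-1}$--$F_{j+1}$ path $P$. By the claim, $P$ is not a passage, so it avoids $M_j$. Hence $P$ is a subpath of $C_r$ with no neighbor of $r$ in its interior, and so it lies on one face.

The indices of the sets $F_i$ visited by $P$ trace a walk from $j-1$ to $j+1$ in $\Gamma-j$. So $P$ contains a passage at every index of the run other than $j-1,j,j+1$, and hence all roots at those indices. Thus four faces cover the roots of the run. There are at most $7t$ non-rigid indices and at most $7t$ runs, so $35t$ faces suffice.
\end{proof}

For the lower bound, we embed one graph in two ways. The first embedding excludes the minor, and the second has no small face cover. Graphs with polyhedral embeddings of very different genera are also constructed in~\cite{BTV21}.

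\begin{proposition}\label{prop:lines}
For every even $n\ge6$, there is a rooted graph with no rooted $K_{2,5}$ minor that has a polyhedral embedding of Euler genus at most $\binom n2$ in which every face cover has size at least $n/2$.
\end{proposition}

\begin{proof}
Extend the sides of a regular $n$-gon to lines in the real projective plane. These lines are tangent to a circle, so no three are concurrent. Let $G$ be the $4$-regular graph formed by the $\binom n2$ crossings and the segments between them, and let the roots be the corners of the $n$-gon. A new vertex adjacent to all roots can be drawn inside the $n$-gon. By Euler's formula $K_{3,5}$ does not embed in the projective plane, so there is no rooted $K_{2,5}$ minor.

Since $n$ is even, the sign of the product of $n$ linear forms defining the lines gives a proper $2$-coloring of the cells. Let the $n$-gon be white. Attach a disk to $G$ along the boundary of each black cell, and along each of the $n$ lines. Every edge lies on two disks. If $e_1,\dots,e_4$ are the edges at a vertex, in a suitable cyclic order, then the black cells pair $e_1e_2$ and $e_3e_4$, and the lines pair $e_1e_3$ and $e_2e_4$. These pairs form a single cycle, so we obtain a surface. As $|E(G)|-|V(G)|=\binom n2$, its Euler genus is at most $\binom n2$.

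Two lines meet in one vertex. On the covering sphere the closed cells are convex polygons, and two of them can meet only if at most two of the great circles separate them. Since $n\ge6$, no cell meets both another cell and its antipode. So in the projective plane, a cell meets a line or another cell in at most a vertex or an edge. Hence the new embedding is polyhedral, and each of its faces contains at most two roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
The lower bound follows from Proposition~\ref{prop:lines} and the windmills of~\cite{FKSSY}. For the upper bound, Theorem~\ref{thm:main} suffices if $g\le t^3$, so assume that $g>t^3$.

Let $I$ be a maximal face-independent set, and let $n:=|I|$. Every root is in $I$ or on the rim of a root of $I$, so $\tau=O(tn)$ by Lemma~\ref{lem:star}. By Lemmas~\ref{lem:star} and~\ref{lem:euler}(iii), only $O(t(n+g))$ pairs of these rims intersect. Hence $\Omega(n^2/(t(n+g)))$ of them are pairwise disjoint. By Lemma~\ref{lem:tame}, this number is $O(t^2)$. So $n=O(t^3+t^{3/2}\sqrt g)=O(t^{3/2}\sqrt g)$, and $\tau=O(t^{5/2}\sqrt g)$.
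\end{proof}

\section{The case of face-width at least four}\label{sec:wide}

We first show that face-width $4$ gives a polynomial bound independent of the genus. We then improve the exponent for larger face-width.

\begin{lemma}\label{lem:four}
If the face-width is at least $4$, then $\tau=O(t^{c_0})$ for an absolute constant $c_0$.
\end{lemma}

\begin{proof}
Let $I$ be a maximal face-independent set. By Lemma~\ref{lem:star}, it suffices to bound $|I|$ by a polynomial in $t$. Let $\Lambda$ be the vertex--face incidence graph, with its natural embedding. Its cycles of length at most $7$ pass through at most three vertices of $G$, and so are contractible. By Lemma~\ref{lem:ball}, its balls of radius $3$ are planar.

\begin{claim}\label{cl:disjoint}
Among any $N$ faces containing distinct roots of $I$, some $\Omega(\sqrt N/t)$ are pairwise disjoint.
\end{claim}

\begin{proofofclaim}
If each face meets fewer than $\sqrt N$ others, choose greedily. Otherwise, some $m\ge\sqrt N$ of the faces meet one face. Together with their vertices, they induce a planar subgraph of $\Lambda$. By Lemmas~\ref{lem:star} and~\ref{lem:euler}(iii), only $O(tm)$ pairs of them intersect. Now apply Tur\'an's theorem. \QEDclaim
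\end{proofofclaim}

Choose $a=O(t^2)$ such that any $a$ faces as in the claim include two disjoint ones. Remove from $I$, $a$ times in succession, a maximal set of roots with pairwise disjoint rims. By Lemma~\ref{lem:tame}, the set $I_0$ of removed roots has size $O(t^4)$.

The rim of each remaining root $r$ meets the rims of $a$ distinct roots of $I_0$. So there are disjoint faces $f_r,f'_r$ containing roots $x,x'\in I_0$, and faces $h_r,h'_r$ at $r$ that meet $f_r,f'_r$, respectively. We take $h_r=h'_r$ if some face at $r$ meets both $f_r$ and $f'_r$. In either case, the component $Y_r$ of $(h_r\cup h'_r)-(f_r\cup f'_r)$ containing $r$ is a rung between $f_r$ and $f'_r$.

We shrink $I-I_0$ in a bounded number of steps, each keeping $\Omega(\sqrt N/t^8)$ of the current $N$ roots. First make $(x,x')$ the same for all $r$. Then arrange that the faces $f_r$ are either all equal, or pairwise meet only in $x$; in the second case we say that they \emph{vary}. Do the same for the $f'_r$. By Claim~\ref{cl:disjoint}, make the $h_r$ pairwise disjoint, and then the $h'_r$. Now consider the following relations between distinct roots $r$ and $s$.
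\begin{enumerate}[(a)]
\item $h_r$ meets $h'_s$.
\item If the $f_r$ vary: $h_r$ meets $f_s$; and, as a separate relation, $h'_r$ meets $f_s$. We also take the two analogous relations if the $f'_r$ vary.
\item If both families vary: $f'_r$ meets $f_s$.
\end{enumerate}
In (a), no two roots $r_1,r_2$ are related to the same $t$ roots $s$, since the faces $h'_s$ would contain $t$ disjoint rungs between $h_{r_1}$ and $h_{r_2}$. In (b) and (c), no two roots are related to the same three roots $s$. Otherwise the three faces $f_s$, the vertex $x$ and the two other faces would be the branch vertices of a subdivided $K_{3,3}$ in the ball of radius $3$ around $x$ in $\Lambda$. The same argument applies to $x'$.

By counting pairs with a common partner, each relation holds for $O(\sqrt t\,N^{3/2})$ pairs. So by Tur\'an's theorem, we may keep $\Omega(\sqrt{N/t})$ roots among which none of the relations holds. For these roots, the sets $X_1=\bigcup_rf_r$ and $X_2=\bigcup_rf'_r$ and the rungs $Y_r$ form a model. Hence fewer than $t$ roots remain, and $|I|$ is bounded by a polynomial in $t$.
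\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
For $4\le w\le6$, the first statement follows from Lemma~\ref{lem:four}. Suppose that $w\ge7$, and let $\rho:=\lfloor(w+1)/4\rfloor$ and $\varepsilon:=1/\rho$. Then $\varepsilon\le\min\{1/2,5/w\}$. A cycle of length $\ell$ in $J$, or in a graph $B(I)$, is a closed curve meeting $G$ in $\ell$ points. By Lemma~\ref{lem:ball}, balls of radius $\rho$ in $J$ are planar, and so are balls of radius $2\rho-1$ in the bipartite graphs $B(I)$. We use the ball-growing argument of Awerbuch~\cite{Awe85} twice.

Let $n:=|R_0|$, and let $U_i$ be the ball of radius $i$ around a vertex of $J$. For some $i<\rho$ we have $|U_{i+1}|\le n^\varepsilon|U_i|$. By planarity, at most $3n^\varepsilon|U_i|$ edges meet $U_i$. Deleting $U_i$ and repeating shows that $|E(J)|\le3n^{1+\varepsilon}$. Hence $\tau\le7n^{1+\varepsilon}$ by~\eqref{eq:tau}, and $J$ has an independent set $I$ with $|I|\ge n^{1-\varepsilon}/7$.

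Next, let $m:=|I|$, and let $U_i$ be the set of roots of $I$ within distance $2i$ of a given one in $B(I)$. For some $i<\rho$ we have $|U_{i+1}|\le m^\varepsilon|U_i|$. Keep $U_i$, discard $U_{i+1}-U_i$, and repeat with $I-U_{i+1}$ in place of $I$. The set $I'$ of all kept roots has size at least $m^{1-\varepsilon}$, and $B(I')$ is a disjoint union of planar graphs. By Lemma~\ref{lem:sparse}, $m^{1-\varepsilon}=O(t^2)$. Altogether,
\[
\tau=O\bigl(t^{2(1+\varepsilon)/(1-\varepsilon)^2}\bigr)=O\bigl(t^{2+20\varepsilon}\bigr)=O\bigl(t^{2+100/w}\bigr).
\]

For the second statement, if $g\le t$ we apply Theorem~\ref{thm:main}. Otherwise $w\ge\log_2t$, and so $t^{c/w}\le2^c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFJKSWY} M.~Aprile, S.~Fiorini, G.~Joret, S.~Kober, M.~T. Seweryn, S.~Weltge and Y.~Yuditsky. Integer programs with nearly totally unimodular matrices: the cographic case. arXiv:2407.09477.

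\bibitem{Awe85} B.~Awerbuch. Complexity of network synchronization. \emph{J. ACM} 32 (1985).

\bibitem{BK} A.~V. Bankevich and D.~V. Karpov. Bounds of a number of leaves of spanning trees. arXiv:1111.3266.

\bibitem{BD92} D.~Bienstock and N.~Dean. On obstructions to small face covers in planar graphs. \emph{J. Combin. Theory Ser. B} 55 (1992).

\bibitem{BKMM08} T.~B\"ohme, K.~Kawarabayashi, J.~Maharry and B.~Mohar. $K_{3,k}$-minors in large $7$-connected graphs. Preprint, 2008.

\bibitem{BM02} T.~B\"ohme and B.~Mohar. Labeled $K_{2,t}$ minors in plane graphs. \emph{J. Combin. Theory Ser. B} 84 (2002).

\bibitem{BDHLMW} P.~Bose, V.~Dujmovi\'c, F.~Hurtado, S.~Langerman, P.~Morin and D.~R. Wood. A polynomial bound for untangling geometric planar graphs. \emph{Discrete Comput. Geom.} 42 (2009).

\bibitem{BTV21} G.~Brinkmann, T.~Tucker and N.~Van Cleemput. On the genera of polyhedral embeddings of cubic graphs. \emph{Discrete Math. Theor. Comput. Sci.} 23:3 (2021), \#13.

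\bibitem{CM88} J.~Cheriyan and S.~N. Maheshwari. Finding nonseparating induced cycles and independent spanning trees in $3$-connected graphs. \emph{J. Algorithms} 9 (1988).

\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}. Fifth edition, Springer, 2017.

\bibitem{FKSSY} S.~Fiorini, S.~Kober, M.~T. Seweryn, A.~Shantanam and Y.~Yuditsky. Face covers and rooted minors in bounded genus graphs. arXiv:2503.09230.

\bibitem{MT01} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{Mon71} L.~F. Mondshein. \emph{Combinatorial ordering and the geometric embedding of graphs}. PhD thesis, 1971.

\bibitem{Per68} H.~Perfect. Applications of Menger's graph theorem. \emph{J. Math. Anal. Appl.} 22 (1968).

\bibitem{Sch} J.~M. Schmidt. Mondshein sequences (a.k.a.\ $(2,1)$-orders). arXiv:1311.0750.

\end{thebibliography}

\end{document}
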